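\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\SCirc}{\mathbf{SCirc}_\Sigma}
\newcommand{\Th}{\mathcal{F}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\run}{\mathsf{run}}
\newcommand{\mux}{\mathsf{mux}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\Once}{\mathsf{P}}
\newcommand{\Always}{\mathsf{H}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}

\begin{document}

\title[A Finite Theory of Digital Circuits]{A Finite Theory of Digital Circuits:\\
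Completeness without Side Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghica, Kaye and Sprunger model sequential circuits as morphisms of a traced
category and give them an algebraic semantics. Their theory assumes a set of
normalising equations, and it contains infinite families of equations whose
side conditions refer to the reachable states of a circuit. We show that none
of this is necessary. For every functionally complete interpretation of a
finite signature, finitely many equations and five equation schemas are sound
and complete, with no side conditions and no induction rule. Four of the
schemas range over arbitrary circuits and one ranges over combinational
circuits. We also show that a schema of the second kind is unavoidable: no
finite set of sound schemas ranging over arbitrary circuits is complete, even
when Park induction is added.
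\end{abstract}

\maketitle

\section{Introduction}

Redko proved in 1964 that the laws of regular expressions do not follow from
finitely many equations~\cite{Redko}. Complete calculi for finite-state
behaviour have since tended to rely on infinite families of
equations~\cite{Krob} or on rules of induction~\cite{Salomaa,Kozen}. One might
expect digital circuits to be no different.

The circuits we have in mind are those of Ghica, Kaye and Sprunger~\cite{GKS}.
They are synchronous, their wires carry values from a finite lattice, and their
gates are monotone. Any output may be fed back to any input, with or without a
delay. The algebraic completeness theorem of~\cite[Section~5]{GKS} states that
two circuits with the same behaviour can be transformed into each other by
equations, provided that the gates are functionally complete.

That theory is far from finite. The equations for normalising combinational
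circuits have to be supplied separately for each interpretation. Instant
feedback is removed by an unrolling that grows with the width of the loop. Most
importantly, the \emph{encoding} and \emph{restriction} equations have semantic
side conditions. To apply one, we must first compute the reachable states of
the circuit and then check a property of its transitions on those states.

Our first contribution is a finite, purely equational theory that is sound and
complete (Theorem~\ref{thm:complete}). It is defined uniformly for all
functionally complete interpretations. It consists of finitely many fixed
equations and five schemas, each a fixed pair of diagrams whose boxes may be
filled freely. The main new ingredient is the \emph{ring schema}, which says
that a pulse circulating in a delay line is never lost. By running an arbitrary
Mealy machine serially on such a ring, we derive the reasoning about states
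that would otherwise need a side condition or an induction rule.

The boxes of the ring schema range over combinational circuits, whereas those
of the other four schemas range over all circuits. Our second contribution is
to show that this is forced (Theorem~\ref{thm:incomplete}). If all boxes range
over arbitrary circuits, then no finite set of sound schemas is complete. It
does not help to add all the identities of iteration theories, or Park
induction for least fixed points.

\section{Syntax}

\subsection{Circuits}

We recall the setting of~\cite{GKS}. Fix a signature $\Sigma$ with finitely
many primitives, and an interpretation of it. The latter consists of a finite
lattice $(\V,\sle)$, in which we assume $\bot\neq\top$, and a $\bot$-preserving
monotone function for each primitive.

\begin{defi}[Circuits]
The traced PROP $\SCirc$ is freely generated by the primitives, generators that
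introduce, fork, join and eliminate wires, an instantaneous value $\val_a$ for
each $a\neq\bot$, and a delay $\delta$.
\end{defi}

A circuit $f\colon m\to n$ denotes a monotone function
$\sem f\colon(\V^\omega)^m\to(\V^\omega)^n$. Primitives and the join $\sqcup$
act tick by tick. The introduction generator, written $0$ or $\val_\bot$,
always emits $\bot$. The value $\val_a$ emits $a$ at time $0$ and $\bot$
afterwards. The delay prefixes $\bot$ to its input, and the trace takes a least
fixed point. An equation is \emph{sound} if its two sides have the same
denotation.

\begin{nota}
We write circuits as expressions in their inputs. For $\Phi\colon k+m\to k$,
the circuit $\mu x.\Phi(x,u)$, or simply $\mu\Phi$, forks the output of $\Phi$
and feeds one copy back. The \emph{register} with initial value $a$ is
$\delta_ax=\val_a\sqcup\delta x$, and similarly for tuples. The \emph{constant}
$\underline a$ is $\mu x.\delta_ax$ for $a\neq\bot$, and $\underline\bot=0$. We
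put
\[
1=\underline\top,\qquad \bar\delta=\delta_\top,\qquad \iota=\val_\top,\qquad
\bar\iota=\delta1 .
\]
So $\iota$ emits $\top\bot\bot\cdots$ and $\bar\iota$ emits
$\bot\top\top\cdots$. A bar is always part of a name and is not an operation.
An inequality $f\sle g$ abbreviates the equation $f\sqcup g=g$. For a statement
$C$, we let $[C]$ be $\top$ if $C$ holds and $\bot$ otherwise.
\end{nota}

\begin{defi}[Terms, functional completeness]
The \emph{basic operations} are the individual outputs of the primitives, the
join and the constants. A \emph{term} is built from variables and basic
operations. The interpretation is \emph{functionally complete} if every
monotone function $\V^n\to\V$ is computed by a term.
\end{defi}

Tuples of terms play the role of the essentially combinational circuits
of~\cite{GKS}. Functional completeness is required there only for
$\bot$-preserving functions, but joining with a constant gives the others. We
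assume functional completeness throughout, except in
Corollary~\ref{cor:all}.

\begin{exa}
Belnap's four values with the gates AND, OR and NOT form a functionally
complete interpretation~\cite{GKS,Kaye}. So do the two values $\bot\sle\top$
with a gate for the meet.
\end{exa}

Fix terms computing the meet $x\sqcap y$ and the thresholds
$\theta_ax=[a\sle x]$, and write $\theta=\theta_\top$. For a tuple $u$ of $m$
variables, the \emph{multiplexer} is
\[
\mux\bigl(u;(z_a)_{a\in\V^m}\bigr)=
\bigsqcup_a\Bigl(z_a\sqcap\bigsqcap_i\theta_{a_i}u_i\Bigr).
\]
It computes $\bigsqcup\{z_a\mid a\sle u\}$, so every monotone function
$\varphi$ satisfies
\begin{equation}\label{eq:mux}
\varphi(u)=\mux\bigl(u;(\varphi(a))_a\bigr).
\end{equation}

\subsection{Schemas}

A claim of finiteness depends on what is counted as one axiom. We use a narrow
notion, modelled on the trace axioms themselves.

\begin{defi}[Schema]
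A \emph{schema} is an equation between two finite circuit diagrams which may
also contain buses and metavariables. A \emph{bus} is a wire labelled by a
width variable. It may be introduced, forked, joined, eliminated, fed back or
passed through a register $\delta_a$, always lane by lane, but it cannot be
split into its lanes. A \emph{metavariable} is a named box with single wires
and buses as ports. It is declared either \emph{general} or
\emph{combinational}.

An \emph{instance} is obtained by choosing any widths, any circuit for each
general metavariable, and any tuple of terms for each combinational one. A
schema is \emph{sound} if all its instances are sound. A \emph{plain equation}
is a schema with no buses and no metavariables.
\end{defi}

An equation is \emph{derivable} from a set of schemas if it holds in the
quotient of the traced PROP $\SCirc$ by their instances.

\section{Algebraic semantics}

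We introduce the axioms of our theory $\Th$ as they are needed and collect them
in Definition~\ref{def:theory}. In this section, derivability always refers to
$\Th$. Soundness is immediate for all the axioms except the ring schema.

\subsection{Structural equations}

We begin with the plain equations making fork and elimination a commutative
comonoid, and four familiar schemas with general metavariables $X$ and $Y$:
\begin{align}
\mathsf{fork}\circ X&=(X\otimes X)\circ\mathsf{fork},\tag{Copy}\\
\mathsf{elim}\circ X&=\mathsf{elim},\tag{Del}\\
\mu x.X(x,u)&\sle\mu x.\bigl(X(x,u)\sqcup Y(x,u)\bigr),\tag{Mono}\\
\mu x.X(X(x,u),u)&=\mu x.X(x,u).\tag{Sq}
\end{align}
The first two make the quotient category Cartesian~\cite{Fox}, which justifies
reasoning with variables and substitution. In a traced Cartesian category,
$\mu$ is a Conway operator~\cite{Hasegawa}. This gives us the following facts.
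Substitution for the parameters $u$ commutes with $\mu$. A simultaneous fixed
point can be taken one component at a time. The trace of a pair
$\langle f,g\rangle$ is $g(\mu x.f(x,u),u)$. Finally, with parameters
suppressed, we have the \emph{unfolding} and \emph{rolling} laws
\[
\mu f=f(\mu f),\qquad\qquad \mu(f\circ g)=f\bigl(\mu(g\circ f)\bigr).
\]

\subsection{Combinational equations}

The following plain equations replace the normalising equations of~\cite{GKS}.
Here $a,b$ range over $\V$ and $g$ ranges over the basic operations.
\begin{enumerate}
\item[(C1)] The laws of bounded distributive lattices for $\sqcup,\sqcap,0,1$,
with $\theta x$ substituted for each variable $x$.
\item[(C2)] $\theta z=z$, where $z$ is any of $0$, $1$, $\theta_ax$,
$\theta x\sqcup\theta y$ and $\theta x\sqcap\theta y$.
\item[(C3)] $\theta_\bot x=1$ and $\theta_ax\sqcap\theta_bx=\theta_{a\sqcup b}x$.
\item[(C4)] $\theta_b\,g(x_1,\dots,x_n)=
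\bigsqcup\bigl\{\bigsqcap_i\theta_{a_i}x_i\bigm| b\sle g(a_1,\dots,a_n)\bigr\}$.
\item[(C5)] $x=\bigsqcup_a(\underline a\sqcap\theta_ax)$.
\end{enumerate}
Instead of computing normal forms, we test derivability by evaluation.

\begin{defi}[Points]
Let $A_m$ be the algebra of circuits $m\to1$ modulo derivability, with the
basic operations. An element $z$ is a \emph{bit} if $\theta z=z$. A
\emph{point} is a homomorphism $\pi\colon A_m\to\V$. We apply points to tuples
componentwise.
\end{defi}

\begin{lem}\label{lem:points}
If $\pi(x)=\pi(y)$ for every point $\pi$, then $x=y$ in $A_m$.
\end{lem}
\begin{proof}
By (C1) and (C2), the bits form a bounded distributive lattice containing every
$\theta_ax$. Let $\mathfrak p$ be a prime filter of this lattice. By (C3), the
set $\{a\mid\theta_ax\in\mathfrak p\}$ is an ideal of $\V$. Let $\pi(x)$ be its
greatest element. By (C4), $b\sle\pi(g(x_1,\dots,x_n))$ holds exactly when
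$b\sle g(a_1,\dots,a_n)$ for some $a_i\sle\pi(x_i)$. As $g$ is monotone, this
means $b\sle g(\pi x_1,\dots,\pi x_n)$. So $\pi$ is a point.

If $x$ and $y$ agree at all these points, then $\theta_ax$ and $\theta_ay$ lie
in the same prime filters. They are therefore equal by the prime filter
theorem, and (C5) gives $x=y$.
\end{proof}

In particular, every sound equation between terms is derivable, and $\sle$ is a
partial order on $A_m$ that can be checked at points.

\subsection{Register equations}

Next we add the plain equations
\begin{align}
g(\delta_{a_1}x_1,\dots,\delta_{a_n}x_n)&=
\delta_{g(a_1,\dots,a_n)}\,g(x_1,\dots,x_n),\tag{Reg}\\
\mu x.\delta x&=0,\tag{Bot}
\end{align}
for each basic operation $g$, including the constants, and all $a_i\in\V$. The
first is a form of the streaming equation of~\cite{GKS}. By induction it holds
for every term $g$. Note that $\delta=\delta_\bot$, that $\delta0=0$, and hence
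that $\val_a=\delta_a0$. These equations give each point a past.

\begin{lem}\label{lem:past}
Every point $\pi$ is of exactly one of two kinds. Either $\pi$ is
\emph{initial}, meaning that $\pi(\delta_ax)=a$ for all $a,x$, or there is a
point $\pi_1$, its \emph{predecessor}, with $\pi(\delta_ax)=\pi_1(x)$ for all
$a,x$.
\end{lem}
\begin{proof}
We have $\iota=\delta_\top0$ and $\bar\iota=\delta_\bot1$. So (Reg) shows that
these are complementary bits and that
$\delta_ax=(\iota\sqcap\underline a)\sqcup(\bar\iota\sqcap\delta x)$. If
$\pi(\iota)=\top$ then $\pi$ is initial. Otherwise
$\pi(\delta_ax)=\pi(\delta x)$ for every $a$, and then $x\mapsto\pi(\delta x)$
is a homomorphism by (Reg).
\end{proof}

The \emph{history} of $\pi$ is the sequence $\pi_0=\pi,\pi_1,\pi_2,\dots$ of
successive predecessors. It has \emph{length} $t$ if $\pi_t$ is initial, but it
may also be infinite. A \emph{feedforward expression} is built like a term,
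with registers allowed as well.

\begin{lem}\label{lem:feedforward}
Every sound equation between feedforward expressions is derivable.
\end{lem}
\begin{proof}
Fix a point $\pi$ and a bound $N$ on the nesting of registers. Let $t$ be the
length of the history if this is at most $N$, and any number greater than $N$
otherwise. For each $z\in A_m$ choose a stream $\hat z$ with
$\hat z(t-j)=\pi_j(z)$ for $j\le\min(t,N)$. Lemma~\ref{lem:past} and induction
on an expression $T$ give
\begin{equation}\label{eq:eval}
\pi\bigl(T(z_1,\dots,z_n)\bigr)=\sem T(\hat z_1,\dots,\hat z_n)(t).
\end{equation}
So the two sides of a sound equation agree at every point.
\end{proof}

\subsection{Mealy form}

One plain equation suffices to remove instant feedback. The least fixed point
of $x\mapsto\mux(x;z)$ on $\V$ is monotone in $z$, so it is computed by a term
$\ell(z)$. We add
\begin{equation}
\mu x.\mux(x;z)=\ell(z).\tag{Inst}
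\end{equation}

\begin{defi}[Machine]
A \emph{machine} with $m$ inputs consists of a state space $S=\V^k$, a monotone
map $F\colon S\times\V^m\to S$ and an initial state $s\in S$. Its \emph{run} is
the circuit $\run_{F,s}=\mu x.\delta_sF(x,u)$. A circuit $O(\run_{F,s},u)$,
with $O$ a monotone map, is in \emph{Mealy form}. A \emph{homomorphism}
$(F,s)\to(F',s')$ is a monotone map $h$ with $h(s)=s'$ and
$h(F(x,u))=F'(h(x),u)$ for all $x,u$.
\end{defi}

Here a monotone map stands for any tuple of terms that computes it. By
Lemma~\ref{lem:points}, the choice does not matter.

\begin{prop}\label{prop:mealy}
Every circuit is derivably equal to one in Mealy form.
\end{prop}
\begin{proof}
The trace axioms put a circuit in global trace-delay
form~\cite[Section~4.1]{GKS}. This is the trace of a combinational circuit,
with delays on some feedback wires and values on some inputs. Both delays and
values can be written as registers. For a term $T$, equation~\eqref{eq:mux} and
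(Inst) give
\[
\mu x.T(x,u)=\mu x.\mux\bigl(x;(T(\underline a,u))_a\bigr)
=\ell\bigl((T(\underline a,u))_a\bigr).
\]
So the feedback wires without a register can be removed one at a time. Rolling
turns the remaining trace into Mealy form.
\end{proof}

We compare two machines by mapping both into a third. Its coordinates are tests
on their states, in the spirit of Brzozowski's reversal of
automata~\cite{Brzozowski}.

\begin{lem}\label{lem:common}
Suppose that $O(\run_{F,s},u)$ and $O'(\run_{F',s'},u)$ have the same
denotation. Then there are homomorphisms $h$ and $h'$ from the two machines to
a machine $(F'',s'')$, and a monotone map $O''$, such that
$O(x,u)=O''(hx,u)$ and $O'(x',u)=O''(h'x',u)$ for all $x,x',u$.
\end{lem}
\begin{proof}
Let $Q$ be the finite set of pairs of monotone maps $\varphi\colon S\to\V$ and
$\psi\colon S'\to\V$ such that $\varphi(x)=\psi(x')$ whenever the same input
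word leads from $s$ to $x$ and from $s'$ to $x'$. For $a\in\V^m$, this set is
closed under
\[
(\varphi,\psi)\mapsto(\varphi,\psi)a=\bigl(\varphi(F(-,a)),\psi(F'(-,a))\bigr).
\]
By hypothesis it contains the pairs $o_{j,a}=(O_j(-,a),O'_j(-,a))$. On the
state space $\V^Q$ put
\[
F''(z,u)_q=\mux\bigl(u;(z_{qa})_a\bigr),\qquad
O''_j(z,u)=\mux\bigl(u;(z_{o_{j,a}})_a\bigr).
\]
Let $h(x)_{(\varphi,\psi)}=\varphi(x)$ and $h'(x')_{(\varphi,\psi)}=\psi(x')$.
The empty word shows that $h(s)=h'(s')$, and we take this as $s''$. The
remaining equations follow from~\eqref{eq:mux}.
\end{proof}

\begin{rem}
The completeness proof in~\cite[Section~5.4]{GKS} instead uses homomorphisms in
both directions between the reachable parts of the two machines. These need not
exist, as is shown by counters modulo $2$ and modulo $3$ with the same constant
output. Our argument does not depend on that proof.
\end{rem}

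It remains to derive $h(\run_{F,s})=\run_{F',s'}$ for every homomorphism $h$.
At a point with a finite history this follows by unfolding. An infinite history
offers no base case, and the last schema is designed to supply one.

\subsection{The ring schema}

Let $X$ and $\bar X$ be combinational metavariables of type
$\alpha+1\to\alpha+2$. Feed the bus of $X$ back through $\delta_\bot$ and apply
$\theta$ to the two remaining outputs. Write $\Lambda z$ and $Wz$ for these
outputs on input $z$. Define $\bar\Lambda z$ and $\bar Wz$ in the same way from
$\bar X$, using $\delta_\top$. We intend $\Lambda$ to be a delay line and $W$
to report whether a pulse has recently entered it.

The first circuit starts in its least state and the second in its greatest
state. Their transitions are monotone and do not depend on time. So in every
instance, for all streams $z$ and all $t,k\ge0$,
\begin{equation}\label{eq:shift}
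\begin{aligned}
z(t)=\top&\implies(\Lambda z)(t+k)\sge(\Lambda\iota)(k),\\
z(t)=\bot&\implies(\bar\Lambda z)(t+k)\sle(\bar\Lambda\bar\iota)(k),
\end{aligned}
\end{equation}
and likewise for $W$ and $\bar W$. A test at time $0$ thus guarantees a
response at all later times. The schema performs this test itself, which is why
it needs no side condition.

Let $\Once z=\mu y.(z\sqcup\delta y)$ and
$\Always z=\mu y.(z\sqcap\bar\delta y)$. These compute the join and the meet of
the values of $z$ so far. The test consists of the circuits
\[
\ok=\delta^2\Lambda\iota\sqcap\Always(W\iota),\qquad
\err=\ok\sqcap\bigl(\delta^2\bar\Lambda\bar\iota\sqcup\Once(\bar W\bar\iota)\bigr).
\]

\begin{defi}[Ring schema]
Pass six inputs through $\theta$ and call the results
$e_0,e_1,e_2,\bar e_0,\bar e_2,w$. Put $\bar e_1=e_0\sqcup e_2$ and
\[
y=\mu z.\Bigl(\iota\sqcup\delta\Lambda\bigsqcup_{d=0}^2\delta^d(e_d\sqcap\theta z)\Bigr),
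\qquad
\bar y=\mu z.\Bigl(\bar\iota\sqcap\bar\delta\bar\Lambda
\bigsqcap_{d=0}^2\bar\delta^d(\bar e_d\sqcup\theta z)\Bigr).
\]
The \emph{ring schema} is
\begin{multline}
\Once(\ok)\sqcap\Always(e_0\sqcup e_1\sqcup e_2)\sqcap\bar W(\bar y\sqcup w)\\
\sle\ W(y\sqcap w)\sqcup
\Once\bigl(\err\sqcup(e_0\sqcap\bar e_0)\sqcup(e_2\sqcap\bar e_2)\bigr).
\tag{Ring}
\end{multline}
\end{defi}

\begin{lem}\label{lem:ring-sound}
The ring schema is sound.
\end{lem}
\begin{proof}
All the displayed signals take values in $\{\bot,\top\}$. Fix a time $t$. We
may assume that the first two factors on the left are $\top$ at $t$ and that
the last summand on the right is $\bot$. Then for some $k$ we have
$\ok(k+2)=\top$ and $\err(k+2)=\bot$. This means that
\[
(\Lambda\iota)(k)=(W\iota)(i)=\top,\qquad
(\bar\Lambda\bar\iota)(k)=(\bar W\bar\iota)(i)=\bot\qquad(i\le k+2).
\]
Moreover, at each time $t'\le t$ there is a $d$ with $e_d=\top$ and
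$\bar e_d=\bot$. Indeed, take $d\in\{0,2\}$ with $e_d=\top$ if there is one,
and $d=1$ otherwise.

Call $t'$ a \emph{pulse} if $y(t')=\top$ and $\bar y(t')=\bot$. Time $0$ is a
pulse. By~\eqref{eq:shift}, if $t'\le t$ is a pulse then so is $t'+d+k+1$. So
the last pulse $t'\le t$ satisfies $t-t'\le k+2$. If $w(t')=\top$,
then~\eqref{eq:shift} gives $W(y\sqcap w)(t)=\top$. Otherwise it gives
$\bar W(\bar y\sqcup w)(t)=\bot$.
\end{proof}

We only need the instances in which the metavariables implement shift
registers.

\begin{lem}\label{lem:ring}
Let $K\ge3$, and let $e_d,\bar e_d\in A_m$ be bits with
$\bar e_1=e_0\sqcup e_2$, $e_0\sqcup e_1\sqcup e_2=1$ and
$e_0\sqcap\bar e_0=e_2\sqcap\bar e_2=0$. Put
\[
\Psi(z)=\iota\sqcup\bigsqcup_{d=0}^2\delta^{K-1+d}(e_d\sqcap\theta z),\qquad
\bar\Psi(z)=\bar\iota\sqcap\bigsqcap_{d=0}^2\bar\delta^{K-1+d}(\bar e_d\sqcup\theta z).
\]
Then $y=\mu\Psi$ and $\bar y=\mu\bar\Psi$ are bits, and for every bit $w$ we
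can derive
\begin{equation}\label{eq:window}
\bigsqcap_{j=0}^K\bar\delta^j(\bar y\sqcup w)\ \sle\
\bigsqcup_{j=0}^K\delta^j(y\sqcap w).
\end{equation}
\end{lem}
\begin{proof}
Unfolding shows that $y$ and $\bar y$ are bits. In (Ring), take $\alpha=K$ and
let $X$ and $\bar X$ shift their input into the bus. By unfolding, the two
buses carry $(\delta^jz)_{1\le j\le K}$ and $(\bar\delta^jz)_{1\le j\le K}$. We
can therefore choose the outputs so that
\[
\Lambda=\theta\delta^{K-2},\qquad W=\theta\bigsqcup_{j=0}^K\delta^j,\qquad
\bar\Lambda=\theta\bar\delta^{K-2},\qquad
\bar W=\theta\bigsqcap_{j=0}^K\bar\delta^j .
\]
By Lemma~\ref{lem:feedforward}, the loops of the schema become $\mu\Psi$ and
$\mu\bar\Psi$.

A point sends $\delta^K\iota$ to $\top$ exactly when its history has length
$K$. At such a point, unfolding $\Always$ and $\Once$ along the history
evaluates $\ok$ to $\top$ and $\err$ to $\bot$. At all other points both are
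$\bot$. Hence $\ok=\delta^K\iota$ and $\err=0$. Rolling gives
$\Once(\delta z)=\delta\Once z$, so $\Once(\ok)=\delta^K\Once\iota=\delta^K1$.
We also have $\Always1=1$, and $\Once0=0$ by (Bot).

So (Ring) gives~\eqref{eq:window} at every point whose history is infinite or
has length at least $K$. At any other point, some $\pi_j$ with $j<K$ is
initial. Unfolding gives $\pi_j(y)=\top$ and $\pi_j(\bar y)=\bot$,
and~\eqref{eq:window} holds for either value of $\pi_j(w)$.
\end{proof}

\subsection{Clocks}

The first use of the ring is to count. For $B\ge3$, the \emph{clock}
$c_B=\mu z.(\iota\sqcup\delta^B\theta z)$ emits $\top$ at the multiples of $B$
and $\bot$ at all other times.

\begin{lem}\label{lem:clock}
For each point $\pi$ there is exactly one $j<B$ with $\pi(\delta^jc_B)=\top$,
called the \emph{phase} of $\pi$. Initial points have phase $0$, and passing to
the predecessor lowers the phase by one modulo $B$.
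\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:ring} with $K=B$, $e=(0,1,0)$ and $\bar e=(1,0,1)$. The
two loops are $c=c_B$ and $\bar c=\mu z.(\bar\iota\sqcap\bar\delta^B\theta z)$.
Unfolding gives $\delta^Bc\sle c$ and $\bar c\sle\bar\delta^B\bar c$. So taking
$w=1$ and $w=0$ yields
\[
\bigsqcup_{j<B}\delta^jc=1,\qquad\qquad\bigsqcap_{i<B}\bar\delta^i\bar c=0 .
\]
For $i,j<B$, rolling gives
\[
\delta^jc=\mu z.(\delta^j\iota\sqcup\delta^B\theta z),\qquad
\bar\delta^i\bar c=\mu z.(\bar\delta^i\bar\iota\sqcap\bar\delta^B\theta z).
\]
If $i\ne j$, the first body is below the second by
Lemma~\ref{lem:feedforward}, so $\delta^jc\sle\bar\delta^i\bar c$ by (Mono).
For distinct $j,j'<B$, the meet $\delta^jc\sqcap\delta^{j'}c$ is thus below
every $\bar\delta^i\bar c$, and so it is $0$. This proves the first claim. The
others follow from $c=\iota\sqcup\delta^Bc$ and Lemma~\ref{lem:past}.
\end{proof}

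A \emph{clocked expression} is a feedforward expression in variables and $c_B$.
Call a monotone stream function \emph{local} if, for some $N$, its output at
time $t$ is a function of its inputs at times $\max(0,t-N),\dots,t$, and for
$t\ge N$ this function depends only on $t$ modulo $B$.

\begin{cor}\label{cor:clocked}
Every local function is denoted by a tuple of clocked expressions, and every
sound equation between clocked expressions is derivable.
\end{cor}
\begin{proof}
The signals $\delta^t\iota$ for $t<N$ and $\delta^{N+j}c_B$ for $j<B$ partition
time. On each part, a local function is given by terms in the delayed inputs.
Meet these terms with the corresponding signals and take the join. For the
second claim, repeat the proof of Lemma~\ref{lem:feedforward} with $t$
congruent to the phase of $\pi$. By Lemma~\ref{lem:clock}, we may then take
$\hat c_B=\sem{c_B}$ in~\eqref{eq:eval}.
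\end{proof}

\subsection{Encoding machines on the ring}

Fix a homomorphism $\lambda\colon(F,s)\to(F',s')$ between machines with state
spaces $S$ and $S'$. We will represent a state in $S$ by the position of a
pulse on the ring.

Divide time into \emph{rounds} of $K$ ticks, and call these ticks \emph{slots}
$0,\dots,K-1$. Each slot of each round receives an instruction, which sets the
controls of Lemma~\ref{lem:ring} as follows. In the last line, $b$ is a bit.
\[
\begin{array}{l|cc}
&(e_0,e_1,e_2)&(\bar e_0,\bar e_1,\bar e_2)\\\hline
\text{left}&(1,0,0)&(0,1,1)\\
\text{stay}&(0,1,0)&(1,0,1)\\
\text{right}&(0,0,1)&(1,1,0)\\
\text{test }b&(0,1,b)&(1,b,0)
\end{array}
\]
Each line satisfies the hypotheses of that lemma. We never give `left' to slot
$0$, nor `right' or `test' to slot $K-1$.

A \emph{lower token} of a stream $z$ is a time at which $z=\top$, and an
\emph{upper token} is a time at which $z\neq\top$. The map $\Psi$ carries lower
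tokens from each round to the next, and $\bar\Psi$ does the same for upper
tokens. The first three instructions move a token by $-1$, $0$ and $1$ slots.
At a test, a lower token stays, and also sends a copy to the right if $b=\top$.
An upper token moves right, and also leaves a copy behind if $b=\bot$. In the
very first round, both maps produce a single token, in slot $0$.

\begin{lem}\label{lem:program}
There are powers of two $K\ge4$ and $R\ge2$, labels $q_0,\dots,q_{K-1}\in S$
with $q_0=s$, and a program of $R$ rounds with the following properties. Its
first round consists of `stay' instructions. Its tests have the form
$[a\sle G(q)]$, where $a,q\in S$ and $G\colon S\to S$ is a parameter. For every
$G$, a lower token starting in slot $i$ ends only in slots $j$ with
$q_j\sle G(q_i)$, and an upper token only in slots $j$ with $q_j\sge G(q_i)$.
\end{lem}
\begin{proof}
Take $K\ge|S|^2$. Identify $S\times S$ with a set of slots, in such a way that
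$(s,\bot)$ is slot $0$. Label $(q,r)$ by $q$, and label the other slots
arbitrarily. The program has three stages.
\begin{enumerate}
\item Send each slot $i$ to $(q_i,\bot)$.
\item For each $a\in S$ in turn, go through the slots $(q,r)$ with
$a\not\sle r$, and send $(q,r)$ to $(q,r\sqcup a)$ under the test
$[a\sle G(q)]$.
\item Send each slot $(q,r)$ to $(r,\bot)$.
\end{enumerate}
In the second stage, a lower token can absorb $a$ only if $a\sle G(q)$, while
an upper token must absorb every such $a$. This gives the two inequalities.

Every self-map of the slots is a composite of adjacent transpositions and the
map that only moves $0$ to $1$. Each of these takes one round. For a
conditional move, permute its source and target to slots $0$ and $1$, test in
slot $0$, and permute back. Finally, pad both ends of the program with rounds
of `stay'.
\end{proof}

Put $B=RK$ and use the clock $c_B$. For $n\ge1$, let $G_n\colon S\to S$ be the
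result of running $F$ on the inputs $u$ at times $(n-1)B,\dots,nB-1$. Let $G_0$
be the identity. Define $G'_n$ from $F'$ in the same way, so that
$\lambda G_n=G'_n\lambda$.

During the times $nB,\dots,(n+1)B-1$ we execute the program with parameter
$G_n$. The tests are monotone in $u$, so the controls are local functions of
$u$. By Corollary~\ref{cor:clocked} they are clocked expressions which
derivably satisfy the hypotheses of Lemma~\ref{lem:ring}. Let $y=\mu\Psi$ and
$\bar y=\mu\bar\Psi$ be the resulting rings.

We translate between states and tokens with four local functions. For $n\ge0$
and $i<K$, put
\begin{align*}
\enc(x)(nB+i)&=[\lambda q_i\sle x(nB)],\\
\overline\enc(x)(nB+i)&=[x(nB)\not\sle\lambda q_i],\\
\dec(z)((n+1)B)&=G'_n\Bigl(\bigsqcup\{\lambda q_i\mid i<K,\ z(nB+i)=\top\}\Bigr),\\
\overline\dec(z)((n+1)B)&=G'_n\Bigl(\bigsqcap\{\lambda q_i\mid i<K,\ z(nB+i)\ne\top\}\Bigr).
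\end{align*}
Both decoders emit $s'$ at time $0$. At all remaining times, $\enc$ and
$\overline\dec$ emit the top element, while $\overline\enc$ and $\dec$ emit the
bottom element. All four functions are monotone in their argument and in $u$,
and we regard them as clocked expressions.

\begin{lem}\label{lem:sandwich}
Let $x=\run_{F',s'}$ and $D=(\delta_{s'})^B$. Then $y\sle\enc(Dx)$ and
$\overline\enc(Dx)\sle\bar y$ are derivable.
\end{lem}
\begin{proof}
Put $\Phi(z)=\delta_{s'}F'(z,u)$. Let $E(z)(t)$ be the state reached from
$z(t)$ by running $F'$ on the inputs at times $\max(0,t-B),\dots,t-1$. Then $E$
is local, and $\Phi^B=E\circ D$ is sound and hence derivable. Since $B$ and $R$
are powers of two, (Sq) and rolling give
\[
Dx=\mu(D\circ E),\qquad y=\mu(\Psi^R),\qquad\bar y=\mu(\bar\Psi^R).
\]
We claim that the following inequalities are sound:
\[
\dec\circ\enc\ \sle\ D\circ E\ \sle\ \overline\dec\circ\overline\enc,\qquad
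\Psi^R\sle\enc\circ\dec,\qquad
\overline\enc\circ\overline\dec\sle\bar\Psi^R .
\]

For the first two, only the multiples of $B$ need checking. The stream
$D(E(z))$ has value $s'$ at time $0$ and value $G'_n(z(nB))$ at time $(n+1)B$.
The join of those $\lambda q_i$ that lie below $z(nB)$ is below $z(nB)$, and
dually for the meet. So both inequalities hold.

For the last two, only the times $nB+j$ with $j<K$ need checking. When $n=0$,
the only token is in slot $0$, and $\lambda q_0=s'$. Now suppose that
$\Psi^R(z)$ has a lower token at time $(n+1)B+j$. It comes from a lower token
of $z$ at a time $nB+i$ with $i<K$. By Lemma~\ref{lem:program},
\[
\lambda q_j\sle\lambda G_n(q_i)=G'_n(\lambda q_i)\sle\dec(z)((n+1)B).
\]
So $\enc(\dec z)$ is $\top$ at time $(n+1)B+j$. Similarly, an upper token of
$\bar\Psi^R(z)$ at that time gives
$\lambda q_j\sge G'_n(\lambda q_i)\sge\overline\dec(z)((n+1)B)$, and so
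$\overline\enc(\overline\dec z)$ is $\bot$ there. This proves the claim.

By Corollary~\ref{cor:clocked}, the four inequalities are derivable, as is the
monotonicity of the encoders. Now (Mono) and rolling give
\begin{gather*}
y\sle\mu(\enc\circ\dec)=\enc\bigl(\mu(\dec\circ\enc)\bigr)\sle\enc(Dx),\\
\overline\enc(Dx)\sle\overline\enc\bigl(\mu(\overline\dec\circ\overline\enc)\bigr)
=\mu(\overline\enc\circ\overline\dec)\sle\bar y.\qedhere
\end{gather*}
\end{proof}

A lower token thus bounds the state from below, and an upper token bounds it
from above. The ring schema provides a slot that holds both.

\begin{prop}\label{prop:image}
Every point sends $x=\run_{F',s'}$ into the image of $\lambda$.
\end{prop}
\begin{proof}
By unfolding, $\pi(x)=s'$ if $\pi$ is initial, and
$\pi(x)=F'(\pi_1(x),\pi_1(u))$ otherwise. The image of $\lambda$ contains $s'$
and is closed under $F'$. So it suffices to find, in each infinite history, one
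point that sends $x$ into the image.

An infinite history contains a point of phase $K$, which we call $\pi$. For
$j\le K$, the point $\pi_j$ has phase $K-j$. Let
\[
w=\bigsqcup\{\delta^{K-j}c_B\mid j\le K,\ \pi_j(\bar y)=\bot\}.
\]
For $j\le K$ we then have $\pi_j(w)=\top$ exactly when $\pi_j(\bar y)=\bot$. So
$\pi$ sends the left side of~\eqref{eq:window} to $\top$, and hence also the
right side. Thus $\pi_j(y)=\top$ and $\pi_j(\bar y)=\bot$ for some $j\le K$.

The first round of the program consists of `stay' instructions. Unfolding $y$
and $\bar y$ and using~\eqref{eq:eval} therefore shows that $\pi_0$ and $\pi_K$
agree on them. So we may assume that $j\ge1$, and then $i=K-j$ is a slot.
Evaluating Lemma~\ref{lem:sandwich} at $\pi_j$ by~\eqref{eq:eval} gives
\[
\lambda q_i\sle\pi_K(Dx)\sle\lambda q_i .
\]
Hence $\pi_{K+B}(x)=\lambda q_i$.
\end{proof}

\begin{cor}\label{cor:hom}
For every homomorphism $h\colon(F,s)\to(F',s')$, the equation
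$h(\run_{F,s})=\run_{F',s'}$ is derivable.
\end{cor}
\begin{proof}
The run of the product of the two machines is $(\run_{F,s},\run_{F',s'})$. The
map $q\mapsto(q,h(q))$ is a homomorphism from $(F,s)$ to this product. By
Proposition~\ref{prop:image}, every point satisfies
$\pi(\run_{F',s'})=h(\pi(\run_{F,s}))$. Now apply Lemma~\ref{lem:points}.
\end{proof}

\subsection{Completeness of the finite theory}

\begin{defi}\label{def:theory}
The theory $\Th$ has as plain equations the comonoid laws, (C1)--(C5), (Reg),
(Bot) and (Inst). Its five schemas are (Copy), (Del), (Mono), (Sq) and (Ring).
\end{defi}

Since $\V$ and the set of primitives are finite, so is $\Th$.

\begin{thm}\label{thm:complete}
For every functionally complete interpretation and all circuits
$f,g\colon m\to n$, the equation $f=g$ is derivable from $\Th$ if and only if
$\sem f=\sem g$.
\end{thm}
\begin{proof}
The axioms are sound, by Lemma~\ref{lem:ring-sound} in the case of (Ring).
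Conversely, let $\sem f=\sem g$. By Proposition~\ref{prop:mealy}, we may assume
that $f=O(\run_{F,s},u)$ and $g=O'(\run_{F',s'},u)$. Lemma~\ref{lem:common} and
Corollary~\ref{cor:hom} then give
\[
f=O''(h(\run_{F,s}),u)=O''(\run_{F'',s''},u)=O''(h'(\run_{F',s'}),u)=g.\qedhere
\]
\end{proof}

\begin{cor}
$\SCirc/\Th\cong\SCirc/{\approx}$, where $\approx$ is denotational equivalence.
\end{cor}

Other interpretations are covered if derivations may use auxiliary gates.

\begin{cor}\label{cor:all}
Every interpretation of a finite signature can be extended by $|\V|$ gates so
that the resulting theory $\Th$ is sound and complete for the original
circuits.
\end{cor}
\begin{proof}
Add $\sqcap$ and the gates $\theta_a$ for $a\ne\bot$. The extension is
functionally complete by~\eqref{eq:mux}, and the original circuits keep their
denotations.
\end{proof}

\section{Limits of general schemas}

The soundness of the ring schema rests on its metavariables being
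combinational. We now show that general metavariables alone cannot give a
finite complete theory. This remains true if we allow \emph{Park induction},
the rule that infers $\mu x.\Phi(x,u)\sle g(u)$ from $\Phi(g(u),u)\sle g(u)$.

\begin{defi}[Rank]
Fix the widths in a schema and view each side as a directed graph of generators
on single wires. Delete the metavariables. The schema has \emph{rank at most
$d$} if, for every choice of widths, each strongly connected component of the
remaining graphs contains at most $d$ delays.
\end{defi}

Every schema has finite rank, because different lanes of a bus can only
communicate through a metavariable.

\subsection{A nonstandard semantics}

Fix a prime $p$. We build a model in which a signal has a second component,
describing its behaviour after infinitely many ticks, where counting modulo $p$
is impossible.

\begin{defi}
A sequence indexed by $\mathbb Z$ is \emph{tame} if it has a period not
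divisible by $p$. Let $M$ be the set of pairs $(\sigma,\tau)$ such that
$\sigma\in\V^\omega$ is eventually periodic, $\tau\in\V^{\mathbb Z}$ is tame,
and $\sigma(t)\sle\tau(t)$ for all large $t$. We order $M$ componentwise.
\end{defi}

The generators act monotonically on $M$. On first components they act as usual.
On second components the combinational generators act tick by tick, the delay
shifts, and instantaneous values are constantly $\bot$.

A circuit with $k$ wires besides its inputs gives a monotone map $\Gamma(z,u)$
that recomputes each of these wires from the generator driving it. A wire
without a driver is left unchanged. The map $\Gamma$ acts on streams, on
two-sided sequences and on $M$. We call $z$ \emph{prefixed} if
$\Gamma(z,u)\sle z$.

\begin{lem}\label{lem:lfp}
For every input $u=(u_1,u_2)$ in $M^m$, there is a least prefixed point in
$M^k$. Its first component is the ordinary behaviour of the wires on $u_1$.
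\end{lem}
\begin{proof}
The ordinary behaviour $\sigma$ is the least prefixed point among streams. It
is eventually periodic because the circuit has finitely many states. Let
$\sigma^\infty$ be the periodic two-sided sequence that eventually agrees with
it. Choose a period $p^eq$ of $\sigma^\infty$ such that $p\nmid q$ and $q$ is a
period of $u_2$. Put $\tau_0(t)=\bigsqcup_j\sigma^\infty(t+jq)$.

This is the least tame sequence above $\sigma^\infty$. Indeed, if $p\nmid q'$,
then the multiples of $qq'$ and the multiples of $q$ have the same residues
modulo $p^eq$. Now iterate $\tau\mapsto\tau\sqcup\Gamma(\tau,u_2)$ from
$\tau_0$. The iteration stays in the finite set of $q$-periodic sequences, so
it stops at the least tame prefixed point $\tau$ above $\sigma^\infty$.

If $(\sigma',\tau')\in M^k$ is prefixed, then $\sigma\sle\sigma'$. Hence
$\sigma^\infty\sle\tau'$ by periodicity, and so $\tau\sle\tau'$.
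\end{proof}

We interpret a circuit in $M$ by reading its outputs off this least prefixed
point. The result depends only on the wiring, so the axioms of traced PROPs
hold. By Beki\'c's lemma~\cite{Bekic}, a simultaneous least prefixed point can
be computed one block of variables at a time. Lemma~\ref{lem:lfp} supplies the
required prefixed points for all subcircuits. So the interpretation preserves
composition and tensor, and it interprets feedback by least prefixed points. In
particular, Park induction is valid in $M$.

\begin{prop}\label{prop:valid}
Suppose that a sound schema has only general metavariables and has rank at most
$d$. If $p>|\V|^d$, then all its instances hold in $M$.
\end{prop}
\begin{proof}
Fix an instance and an input $(u_1,u_2)$. On each side, let $(\sigma,\tau)$ be
the least prefixed point. The first components of the outputs agree by
soundness. We will exhibit the second components as the eventual ordinary
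behaviour of another instance.

Choose a common period $q$ of $u_2$ and of both sequences $\tau$, with
$p\nmid q$. Choose $T\ge q$ such that $u_1(t)\sle u_2(t)$ and
$\sigma(t)\sle\tau(t)$ on both sides for all $t\ge T-q$. Let $\tilde u$ follow
$u_1$ before time $T$ and $u_2$ from then on.

In each circuit substituted for a metavariable, insert an identity node before
each output. Call the wires driven from within these circuits \emph{inner}. On
every inner wire place the circuit
\[
x\mapsto\mu z.\bigl(x\sqcup(\delta^T1\sqcap\delta^qz)\bigr).
\]
Since the metavariables are general, this produces another instance of the
schema.

Consider either side. Let $z$ be the ordinary behaviour of its original wires
on input $\tilde u$, where inner wires are read after the inserted circuit.
Then $z$ is the least family of streams such that
\begin{equation}\label{eq:echo}
\Gamma(z,\tilde u)\sle z,\qquad\qquad
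z(t-q)\sle z(t)\ \text{ on inner wires for }t\ge T .
\end{equation}
As $u_1\sle\tilde u$, we have $\sigma\sle z$. By the choice of $q$ and $T$, the
family that follows $\sigma$ before time $T$ and $\tau$ from then on
satisfies~\eqref{eq:echo}. Hence $z(t)\sle\tau(t)$ for $t\ge T$.

We claim that $z$ eventually agrees with a tame sequence. By~\eqref{eq:echo},
an inner wire is eventually nondecreasing along each residue class modulo $q$,
so it is eventually $q$-periodic. The same is true of the inputs. We treat the
other wires by taking the strongly connected components outside the
metavariables in topological order. An instantaneous value is eventually
$\bot$. Any other component is a Mealy machine with at most $|\V|^d$ states. By
induction, its inputs have an eventual period $q'$ with $p\nmid q'$. Its state,
sampled every $q'$ ticks, eventually evolves under a fixed self-map, and so has
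an eventual period $j\le|\V|^d<p$. Its wires therefore have the eventual period
$jq'$. This proves the claim.

Let $z^\infty$ be this tame sequence. Then $(\sigma,z^\infty)$ is a prefixed
point in $M^k$, so $\tau\sle z^\infty$. Thus $z(t)=\tau(t)$ for all large $t$.
The modified instance is sound, so the outputs read from $\tau$ on the two
sides agree at all large times. Being periodic, they are equal.
\end{proof}

\subsection{Incompleteness}

It remains to find a sound equation that fails in $M$. We use one that
Lemma~\ref{lem:clock} derived from the ring schema: a clock does not tick twice
in a row.

\begin{thm}\label{thm:incomplete}
Let $\mathcal A$ be a set of sound schemas of rank at most $d$ whose
metavariables are all general. For every odd prime $p>|\V|^d$, the sound
equation
\[
c_p\sqcap\delta c_p=0
\]
is not derivable from $\mathcal A$, even with Park induction. In particular, no
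finite set of sound schemas with only general metavariables is complete.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:valid}, every derivable equation holds in $M$. There
the constant $\underline a$ has both components constantly $a$, so terms act
tick by tick. Let $(\sigma,\tau)$ be the value of $c_p$. Then $\tau$ is $\top$
at all large multiples of $p$. These meet every residue class modulo a period
of $\tau$ that is prime to $p$. So $\tau$ is constantly $\top$, and so is the
second component of $c_p\sqcap\delta c_p$. The second component of $0$ is
constantly $\bot$.
\end{proof}

\begin{exa}
The set $\mathcal A$ may be infinite. With $d=1$, it may contain all the
identities of iteration theories~\cite{BE93}, since they mention no delays. It
may also contain every sound plain equation between feedforward expressions,
and every instance of the instant feedback equation of~\cite{GKS}. For Belnap's
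four values, all of these together with Park induction fail to derive
$c_5\sqcap\delta c_5=0$.
\end{exa}

\section{Conclusion}

Sequential circuits have a finite and purely equational theory. It has one
schema with combinational metavariables, and every finite complete theory needs
at least one. Two matters are left open. The derivations constructed here are
very long, and we have not tried to shorten them. We also do not determine
which functionally incomplete interpretations have a finite theory without
auxiliary gates.

The closest work is that of Ghica, Kaye and Sprunger~\cite{GKS,Kaye}, from
which we take the syntax, the semantics and the reduction to Mealy form. For
Boolean circuits, Zhou~\cite{Zhou} proved a completeness theorem for retiming,
resynthesis and sweep; our (Del) corresponds to sweep. Carette, de Visme,
Ducros, Lutfalla and Moutot~\cite{Carette} give a complete diagrammatic
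calculus for nondeterministic transducers. It assumes a simulation principle,
whose counterpart here is the derived Corollary~\ref{cor:hom}. Boja\'nczyk,
Lewandowski and Michno~\cite{BLM} axiomatise rational string functions by
finitely many type-indexed families of equations, in a syntax based on lists
rather than on feedback.

Induction can also be avoided by enlarging the language. Pratt~\cite{Pratt} and
\'Esik~\cite{EsikRes} add residuals, and Piedeleu and Zanasi~\cite{PZ} add
adjoint generators to string diagrams for automata. The last step of
Lemma~\ref{lem:sandwich}, which moves an encoder and a decoder around a loop by
inequalities, is in the spirit of their use of adjoints.
Theorem~\ref{thm:complete} adds nothing to the language. The idea of realising
an arbitrary machine with a single feedback loop is classical~\cite{Friedman}.

Large primes are a traditional obstruction to finite
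axiomatisations~\cite{Redko,Conway}, and iteration theories are themselves not
finitely axiomatisable~\cite{BE00}. Equivalent transformations of logical
networks were already studied by Murskii~\cite{Murskii63,Murskii64}. We have
not been able to consult those notes, and we claim no novelty for the failure
of finitely many plain equations. Theorem~\ref{thm:incomplete} goes further in
that it allows metavariables and survives Park induction, which is complete for
least fixed points of uninterpreted continuous functions~\cite{EsikPark}.

\end{document}
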